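\documentclass[reqno]{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks,allcolors={blue}]{hyperref}

\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Wtheorem}{Waldhausen's Theorem}

\begin{document}

\title[Geometric triangulations from a fixed point]{Geometric triangulations of a family of 3-braids from a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nimershiem proved that the complements of the $(-2,3,n)$-pretzel knots and links with $n\ge7$ have geometric ideal triangulations. We give a short proof. The shapes of the tetrahedra are read from a solution of $x_{k-1}x_{k+1}=1+x_k^2$ in the first quadrant, which Brouwer's fixed point theorem supplies, and the resulting manifold is recognized by its fundamental group. Hyperbolicity is not assumed, and no volume is maximized.
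\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ideal triangulation of a 3-manifold is \emph{geometric} if its tetrahedra can be realized as ideal hyperbolic tetrahedra of positive volume that glue up to a complete hyperbolic structure. Let $\sigma_1$ and $\sigma_2$ be the standard generators of the braid group $B_3$, and let $C=(\sigma_1\sigma_2)^3$ be the full twist. For $p\ge1$, write $L_p$ for the closure of $C^2\sigma_1^p\sigma_2^{-1}$ and put $X_p=S^3-L_p$. Up to reflection, $L_p$ is the $(-2,3,p+6)$-pretzel. In this paper we reprove the theorem of Nimershiem \cite[Theorem~5.1]{Nim} that every $X_p$ has a geometric triangulation.

We know of two earlier routes to this theorem. Nimershiem draws tetrahedra in the braid complement and simplifies them by Pachner moves. She shows that the result is veering, so that it has a positive angle structure by \cite{HRST}. She then shows that the volume functional has a unique maximum, excludes flat tetrahedra at that maximum by a case analysis, and applies the Casson--Rivin theorem \cite{FG}. The second route begins with the hyperbolicity of $X_p$, which Futer, Kalfagianni, and Purcell \cite[Theorem~5.5]{FKP} obtain from Thurston's hyperbolization theorem. One takes the Epstein--Penner decomposition \cite{EP} and subdivides it by a recent theorem of Ge \cite{Ge}. That theorem covers all finite-volume cusped hyperbolic 3-manifolds, but it needs the hyperbolic structure as input.

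Here the structure is built directly. All of its geometry comes from a palindromic sequence of complex numbers satisfying
$$
x_k=\sqrt{x_{k-1}x_{k+1}-1},\qquad x_0=\sqrt[3]{x_2}.
$$
The right-hand sides preserve the first quadrant, so Brouwer's theorem finds a solution there. This observation takes the place of veering structures, angle structures, and volume in the first route, and of hyperbolization, convex hulls, and subdivision in the second. Apart from textbook facts, the only other results we use are Artin's presentation of the group of a closed braid and Waldhausen's theorem that a Haken manifold is determined by its group and peripheral subgroups. They spare us from following faces through a link diagram.

The triangulation itself is Nimershiem's, in new coordinates, and the symmetry she found \cite[Section~4.3]{Nim} suggested looking for a palindrome. None of her results is assumed. The recurrence is a Ptolemy relation of the kind that Howie, Mathews, and Purcell \cite{HMP} and Thompson \cite{Thompson} use to compute A-polynomials of twisted families. Describing tetrahedra by distances between horospheres goes back to Penner \cite{Penner}; see also Luo and Yang \cite{LY}.

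\subsection*{Organization}
Section~\ref{sec:triangulations} defines a triangulated manifold $M_p$ and shows that it has the same fundamental group as $X_p$. Section~\ref{sec:lengths} recalls how edge lengths give a complete hyperbolic structure. The recurrence is solved in Section~\ref{sec:fixedpoint}, and the theorem is proved in Section~\ref{sec:proof}.

\section{Ideal triangulations}\label{sec:triangulations}

\subsection{A strip of tetrahedra}\label{sec:strip}

Fix $p\ge1$. Take vertices $P_i$ and $Q_j$ for $i,j\in\Z$, and let $U$ be the simplicial complex formed by the tetrahedra
$$
T_{i,j}=(P_i,P_{i+1},Q_j,Q_{j+1}),\qquad 0\le i+j\le p.
$$
Call $i+j$ the \emph{level} of $T_{i,j}$. The two faces containing $P_iQ_j$ are its \emph{lower} faces, and the two containing $P_{i+1}Q_{j+1}$ are its \emph{upper} faces. Every face is shared by two tetrahedra of consecutive levels, except for the lower faces at level~$0$ and the upper faces at level~$p$. Let $M_p$ be the quotient of $U$, with its vertices removed, by the following simplicial maps:
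\begin{align*}
g&\colon\ P_i\mapsto P_{i-2},\quad Q_j\mapsto Q_{j+2}\quad\text{for all } i,j,\\
h&\colon\ (P_{-1},P_0,Q_1,Q_2)\mapsto(Q_0,Q_1,P_p,P_{p+1}),\\
\alpha&\colon\ (P_0,P_1,Q_0)\mapsto(P_p,Q_2,P_{p-1}),\\
\beta&\colon\ (P_0,Q_0,Q_1)\mapsto(Q_1,Q_2,P_p).
\end{align*}
Modulo $g$, each level has two tetrahedra. The map $h$ merges $T_{-1,1}$ and $T_{p,0}$ into one tetrahedron, taking lower faces to lower faces. The merged tetrahedron has the upper neighbors of $T_{-1,1}$ and the lower neighbors of $T_{p,0}$. Finally, $\alpha$ and $\beta$ glue the lower faces of $T_{0,0}$ to the upper faces of $T_{p-1,1}$. Thus $M_p$ consists of $2p+1$ ideal tetrahedra with all faces paired.

Orient $T_{i,j}$ by the listed order of its vertices. Both $g$ and $h$ preserve these orientations. With the inherited vertex order, lower faces occur in $\partial T_{i,j}$ with sign $-$ and upper faces with sign $+$, and $\alpha$ and $\beta$ preserve the cyclic order. Hence the orientations are consistent.

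For comparison with \cite[Section~2.4]{Nim}, the tetrahedra $w_k'$, $w_k$, and $s$ of the triangulation $\tau_p$ there are our $T_{k,0}$, $T_{k-1,1}$, and the merged tetrahedron.

\subsection{The edges}\label{sec:edges}

A \emph{corner} is a tetrahedron of $M_p$ together with one of its six edges. We walk around each edge of $M_p$, counting corners and recording from right to left the maps used. Note that $h$ renames a corner without crossing a face.

\begin{enumerate}
\item[(a)] For $2\le i+j\le p$, the edge $P_iQ_j$ is surrounded in $U$ by $T_{i-1,j-1}$, $T_{i,j-1}$, $T_{i,j}$, $T_{i-1,j}$. Modulo $g$, this gives $2(p-1)$ walks of length~$4$.

\item[(b)] The following walk has length $5$ and word $\beta^{-1}h$:
$$
\underbrace{T_{0,0},\ T_{0,1},\ T_{-1,1}}_{\text{around }P_0Q_1}
\ \xrightarrow{\ h\ }\
\underbrace{T_{p,0},\ T_{p-1,0},\ T_{p-1,1}}_{\text{around }Q_1P_p}
\ \xrightarrow{\beta^{-1}}\ \text{start}.
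$$

\item[(c)] The following walk has length $5$ and word $\alpha^{-1}ghg$:
$$
\underbrace{T_{0,0},\ T_{1,0},\ T_{1,-1}}_{\text{around }P_1Q_0}
\ \xrightarrow{\ hg\ }\
\underbrace{T_{p,0},\ T_{p,-1},\ T_{p+1,-1}}_{\text{around }Q_0P_{p+1}}
\ \xrightarrow{\alpha^{-1}g}\ \text{start}.
$$

\item[(d)] The edge $P_iP_{i+1}$ lies in one tetrahedron of each level; call these \emph{column}~$i$. Likewise, those containing $Q_jQ_{j+1}$ form \emph{row}~$j$. Put $u=h^{-1}\beta^{-1}\alpha$ and $v=\alpha\beta^{-1}h^{-1}$, and consider
\begin{align*}
u&\colon\ P_0P_1\xrightarrow{\ \alpha\ }P_pQ_2\xrightarrow{\beta^{-1}}Q_1Q_0\xrightarrow{h^{-1}}P_0P_{-1},\\
v&\colon\ P_pP_{p+1}\xrightarrow{h^{-1}}Q_1Q_2\xrightarrow{\beta^{-1}}P_0Q_0\xrightarrow{\ \alpha\ }P_pP_{p-1}.
\end{align*}
The first chain runs through row $0$ and joins the bottoms of columns $0$ and $-1$. The second runs through row $1$ and joins the tops of columns $p$ and $p-1$. There are only two columns modulo $g$, so these pieces close up into one walk. It comprises two rows, two columns, and the single corners at $P_pQ_2$ and $P_0Q_0$, with two overlaps due to $h$. Its length is therefore $4p+4$. Starting from $P_0P_1$, its word is
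\begin{equation}\label{eq:relator}
g^mv^{-1}g^{-m}u\quad\text{if }p=2m,\qquad\quad
g^mvg^{-m-1}u\quad\text{if }p=2m+1.
\end{equation}
\end{enumerate}

Modulo $g$, every edge of $U$ other than $P_{-1}Q_1$ and $P_{p+1}Q_1$ appears in this list, along with all the tetrahedra containing it. The two exceptions lie only in $T_{-1,1}$ and $T_{p,0}$, respectively, and $h^{\pm1}$ renames them $P_pQ_0$ and $P_0Q_2$. So the walks visit all $6(2p+1)$ corners. Their lengths add up to this same number, so each corner is visited once. Therefore $M_p$ has exactly $2p+1$ edges, each circled once by one walk. Every walk returns its edge with the original direction, and $M_p$ is an oriented 3-manifold.

\subsection{The fundamental group}

\begin{prop}\label{prop:group}
The groups $\pi_1(M_p)$ and $\pi_1(X_p)$ are isomorphic.
\end{prop}

\begin{proof}
The manifold $M_p$ deformation retracts to the 2-complex dual to its triangulation. The part dual to the tetrahedra, shared faces, and type~(a) edges of $U$ comes from the subcomplex $U^*$ of the square grid spanned by the points with $0\le i+j\le p$. This strip is contractible and $g$ translates it, so $U^*/\langle g\rangle$ has fundamental group $\langle g\rangle$. Identifying two vertices (for $h$) and adding two edges (for $\alpha$ and $\beta$) makes the group free on $g,h,\alpha,\beta$. The three remaining 2-cells impose the words of (b), (c), and~(d). The first two say that $\beta=h$ and $\alpha=ghg$. Hence $\pi_1(M_p)$ has generators $g,h$ and the single relator \eqref{eq:relator}, where now
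$$
u=h^{-2}ghg,\qquad v=ghgh^{-2}.
$$

Next let $B_3$ act on triples of elements of a free group, with $\sigma_i$ replacing the entries $(a,b)$ in positions $i,i+1$ by $(b,b^{-1}ab)$. Artin's theorem \cite[Theorem~2.2]{Birman} says that the group of a closed 3-braid is presented by equating a triple of free generators with its image under the braid. (The opposite crossing convention reflects the link and gives the same group.) Call the generators $(y_0,y_1,z)$, and put $g=y_0y_1$ and $h=gz$, so that $y_0,g,h$ is also a free basis. Define $y_{k+1}=y_k^{-1}g$. Then
\begin{equation}\label{eq:y}
y_{2m}=g^{-m}y_0g^m,\qquad y_{2m+1}=g^{-m}y_0^{-1}g^{m+1}.
\end{equation}
The action preserves the product $h$ of the triple, and $C$ conjugates each entry by that product, so
$$
(y_0,y_1,z)\xmapsto{\sigma_1^p}(y_p,y_{p+1},z)\xmapsto{\sigma_2^{-1}}(y_p,\ast,y_{p+1})\xmapsto{C^2}(h^{-2}y_ph^2,\ \ast,\ h^{-2}y_p^{-1}gh^2).
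$$
The middle relation is redundant because the product is preserved. The third, $g^{-1}h=h^{-2}y_p^{-1}gh^2$, says that $y_p=v$. The first then says that $y_0=h^{-2}vh^2=u$. After $y_0$ is eliminated, \eqref{eq:y} turns $y_p=v$ into the relator~\eqref{eq:relator}.
\end{proof}

\section{Edge lengths and complete structures}\label{sec:lengths}

A \emph{decorated} ideal tetrahedron has a horosphere chosen at each vertex. An edge has \emph{$\lambda$-length} $\lambda>0$ if the signed distance between the horospheres at its ends is $2\log\lambda$. The next two facts are standard (see \cite[Sections~2.2 and~3]{LY}), and we include their proofs.

\begin{lem}\label{lem:tetrahedron}
Assign positive numbers to the edges of a tetrahedron, and suppose the three products over pairs of opposite edges are the side lengths of a nondegenerate Euclidean triangle. Then the numbers are the $\lambda$-lengths of a decorated ideal tetrahedron of positive volume. The dihedral angle at an edge is the angle of the triangle opposite the corresponding side.
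\end{lem}

\begin{proof}
Call the numbers $\lambda_{ab}$, for distinct $a,b\in\{0,1,2,3\}$. In the upper half-space, put vertex $0$ at $\infty$ with its horosphere at height $1$. Put the others at points $z_a\in\mathbb C$ with $|z_a-z_b|=\lambda_{ab}/(\lambda_{0a}\lambda_{0b})$; these points form a triangle similar to the given one. Give the horosphere at $z_a$ diameter $d_a=\lambda_{0a}^{-2}$. The signed distances are $-\log d_a$ and $\log\bigl(|z_a-z_b|^2/(d_ad_b)\bigr)$, as required.
\end{proof}

\begin{lem}\label{lem:complete}
Assign positive numbers to the edges of a finite ideal triangulation of an oriented 3-manifold so that Lemma~\ref{lem:tetrahedron} applies to each tetrahedron. If the dihedral angles add up to $2\pi$ around every edge, the triangulation is geometric.
\end{lem}

\begin{proof}
The horocycles of a decorated ideal triangle are determined by its three $\lambda$-lengths, so the face-pairing isometries match the decorations. The return map along an edge therefore fixes the points where the edge meets the horospheres. Since the angle sum is $2\pi$, the hyperbolic structure extends over the edge. Now move every horosphere the same large distance toward its vertex. The horospherical triangles close up into Euclidean tori, which cut off standard cusps with compact complement. So the metric is complete.
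\end{proof}

\section{The recurrence has a solution in the open quadrant}\label{sec:fixedpoint}

\begin{prop}\label{prop:sequence}
For every $N\ge3$, there are complex numbers $x_0,\dots,x_N$ with positive real and imaginary parts such that
\begin{equation}\label{eq:recurrence}
x_k=x_{N-k},\qquad x_2=x_0^3,\qquad x_{k-1}x_{k+1}=1+x_k^2\quad(0<k<N).
\end{equation}
\end{prop}

\begin{proof}
Put $R_k=N+k(N-k)$. Let $K$ be the compact convex set of sequences $(x_0,\dots,x_N)$ in the closed first quadrant with $x_k=x_{N-k}$ and $|x_k|^2\le R_k$. Define a map $F$ on $K$ by
$$
F_0(x)=F_N(x)=\sqrt[3]{x_2},\qquad F_k(x)=\sqrt{x_{k-1}x_{k+1}-1}\quad(0<k<N).
$$
The radicands lie in the closed upper half-plane, and we take roots by dividing the argument in $[0,\pi]$. So $F$ is continuous, and $F(x)$ is a palindrome in the closed quadrant. Moreover,
$$
|F_0(x)|^2\le(3N-4)^{1/3}\le R_0,\qquad |F_k(x)|^2\le\tfrac12(R_{k-1}+R_{k+1})+1=R_k.
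$$
Thus $F(K)\subset K$. By Brouwer's theorem $F$ has a fixed point $x$, which satisfies \eqref{eq:recurrence}. It remains to keep its terms off the axes.

If $x_k=0$ with $1\le k\le N-2$, the recurrence at $k+1$ gives $x_{k+1}=\sqrt{-1}$. The recurrence at $k$ then gives $x_{k-1}=-\sqrt{-1}$, which is outside the quadrant. The first two equations of \eqref{eq:recurrence} now show that no term vanishes. Let $\theta_k=\arg x_k\in[0,\frac\pi2]$, so that
\begin{equation}\label{eq:arguments}
\theta_2=3\theta_0,\qquad \theta_{k-1}+\theta_{k+1}=\arg(1+x_k^2)\quad(0<k<N).
\end{equation}

Suppose $x_k^2$ is real for some $0<k<N$. Then $\theta_{k-1}=\theta_{k+1}\in\{0,\frac\pi2\}$, so $x_{k\pm1}^2$ are real too, and by induction the same conclusion holds for every $0<k<N$. In particular $\theta_0=\theta_2=3\theta_0$, so $\theta_0=\theta_2=0$, and then $\theta_1+\theta_3=0$. Hence all the terms are positive reals. Since $x_{k-1}x_{k+1}>x_k^2$, the largest term is $x_0=x_N$. But $x_0^4=x_0x_2=1+x_1^2>1$, so $x_2=x_0^3>x_0$, a contradiction.

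Therefore $0<\theta_k<\frac\pi2$ for $0<k<N$, and the same is true of $\theta_0=\theta_N=\theta_2/3$.
\end{proof}

\section{The triangulations are geometric}\label{sec:proof}

\begin{prop}\label{prop:geometric}
The triangulation of $M_p$ is geometric.
\end{prop}

\begin{proof}
Take $x_0,\dots,x_{p+2}$ from Proposition~\ref{prop:sequence}, and let $r_k=|x_k|$ and $\theta_k=\arg x_k$. On the edges of $U$, define
$$
\lambda(P_iP_{i+1})=\lambda(Q_jQ_{j+1})=1,\qquad
\lambda(P_iQ_j)=\begin{cases} r_{i+j}/r_0&\text{if $j$ is even,}\\ r_{i+j}\,r_0&\text{if $j$ is odd.}\end{cases}
$$
This function is invariant under $g$. Modulo $g$, any two edges matched by $h$, $\alpha$, or $\beta$ appear on one line of the following table. The values agree because $r_{p+2}=r_0$, $r_{p+1}=r_1$, and $r_p=r_2=r_0^3$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}
\hline
edges & $\lambda$\\ \hline
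$P_0Q_0$, \ $P_pQ_2$, \ all $P_iP_{i+1}$, \ all $Q_jQ_{j+1}$ & $1$\\
$P_0Q_1$, \ $P_pQ_1$ & $r_1r_0$\\
$P_1Q_0$, \ $P_{p+1}Q_0$ & $r_1/r_0$\\
$P_{-1}Q_1$, \ $P_pQ_0$, \ $P_0Q_2$, \ $P_{p+1}Q_1$ & $r_0^2$\\ \hline
\end{tabular}
\end{center}
So $\lambda$ is well defined on the edges of $M_p$.

In a tetrahedron $T_{i,j}$ of level $k$, the products over opposite edges are $1$, $r_{k+1}^2$, and $r_kr_{k+2}=|1+x_{k+1}^2|$. These are the side lengths of the triangle with vertices $-1$, $0$, $x_{k+1}^2$, which is nondegenerate because $x_{k+1}^2$ has positive imaginary part. By Lemma~\ref{lem:tetrahedron} and \eqref{eq:arguments}, the dihedral angle of $T_{i,j}$ is
\begin{align*}
\pi-2\theta_{k+1}&\quad\text{at $P_iQ_j$ and $P_{i+1}Q_{j+1}$},\\
\theta_k+\theta_{k+2}&\quad\text{at $P_iQ_{j+1}$ and $P_{i+1}Q_j$}.
\end{align*}

We add these along the walks of Section~\ref{sec:edges}. A walk of type (a) with $i+j=k$ gives
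$$
(\pi-2\theta_{k-1})+2(\theta_{k-1}+\theta_{k+1})+(\pi-2\theta_{k+1})=2\pi.
$$
Each of (b) and (c) has corners at levels $0,1,0,p-1,p$ and gives
$$
2(\theta_0+\theta_2)+(\pi-2\theta_2)+(\pi-2\theta_p)+(\theta_p+\theta_{p+2})=2\pi+3\theta_0-\theta_2=2\pi.
$$
The six angles of each tetrahedron total $2\pi$, and $M_p$ has as many edges as tetrahedra. So the one remaining edge, (d), has angle sum $2\pi$ as well, and Lemma~\ref{lem:complete} applies.
\end{proof}

To pass from $M_p$ to $X_p$, we use the following classical result.

\begin{Wtheorem}[{\cite[Corollary~6.5]{Waldhausen}}]
Let $E$ and $E'$ be compact, connected, orientable, irreducible 3-manifolds whose boundaries are nonempty unions of incompressible tori. Suppose an isomorphism $\pi_1(E)\to\pi_1(E')$ carries the group of each component of $\partial E$ into a conjugate of the group of a component of $\partial E'$. Then $E$ and $E'$ are homeomorphic.
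\end{Wtheorem}

\begin{thm}\label{thm:main}
For every $p\ge1$, the complement $X_p$ of the closure of $C^2\sigma_1^p\sigma_2^{-1}$ has a geometric ideal triangulation, with $2p+1$ tetrahedra.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:geometric}, $M_p$ is a complete hyperbolic manifold of finite volume. Removing its cusps therefore leaves a compact irreducible manifold $E'$ bounded by incompressible tori, and every $\Z^2$ in $\pi_1(E')$ is conjugate into the group of one of these tori.

Let $E$ be the exterior of $L_p$. For odd $p$, $L_p$ is a knot. For even $p$, it has two components with linking number $\pm(4+p/2)\ne0$. In either case $L_p$ is not split, so $E$ is irreducible. Proposition~\ref{prop:group} gives an isomorphism $\pi_1(E)\to\pi_1(E')$. In particular $\pi_1(E)$ is not cyclic, so $E$ is not a solid torus, and its boundary tori are incompressible. Their groups are copies of $\Z^2$, so the isomorphism carries them into conjugates of boundary groups of $E'$. By Waldhausen's Theorem, $E$ and $E'$ are homeomorphic, and hence so are $X_p$ and $M_p$.
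\end{proof}

As in \cite{Nim}, the statement for pretzels follows by rewriting the braid.

\begin{cor}
For $n\ge7$, the complement of the $(-2,3,n)$-pretzel knot or link has a geometric triangulation.
\end{cor}

\begin{proof}
Let $p=n-6$, and write $\sim$ for conjugacy. Using the central element $C=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$ and the identity $\sigma_1^n\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^n$, we find
$$
C^2\sigma_1^p\sigma_2^{-1}=\sigma_1^{p+4}\sigma_2\sigma_1^2\sigma_2^2\sigma_1^2\sim\sigma_1^n\sigma_2\sigma_1^2\sigma_2^2\sim\sigma_2^3\sigma_1\sigma_2^n\sigma_1.
$$
Up to reflection, the closure of the last braid is the $(-2,3,n)$-pretzel, with the two $\sigma_1$ crossings forming its first column.
\end{proof}

\end{document}
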